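\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\tp}{\operatorname{tp}}
\renewcommand{\phi}{\varphi}

\title{Random bilinear maps and non-simple exact classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a multidimensional exact class (m.e.c.) of finite structures, the sets in a definable family have boundedly many cardinalities in each member, and it is definable which cardinality occurs. Anscombe, Macpherson, Steinhorn and Wolf asked for a m.e.c.\ with a non-simple ultraproduct. We show that such classes arise at random. Take random bilinear maps $U\times V\to W$ over a fixed prime field, where $\dim W$ tends to infinity but is small compared with $\dim V$. If $\dim U/\dim V$ tends to an irrational number, then almost surely we obtain a m.e.c., and its ultraproducts have TP${}_2$. If the ratio is a fixed rational number, then even asymptotic counting fails.

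The construction can be iterated, and gives for each $k$ a m.e.c.\ whose ultraproducts have IP${}_k$. We also show that exactness need only be checked on quantifier-free formulas, that the weak m.e.c.s are precisely the reducts of m.e.c.s, and that, contrary to a conjecture of the same authors, a m.e.c.\ of groups need not be nilpotent-by-bounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Chatzidakis, van den Dries and Macintyre \cite{CDM}, the sets in a definable family in a finite field have boundedly many sizes, provided that sizes are measured up to a factor $1+o(1)$. This is the model for the asymptotic classes of Macpherson and Steinhorn \cite{MS}, and for the more general {\em multidimensional asymptotic classes} (m.a.c.s) of Anscombe, Macpherson, Steinhorn and Wolf \cite{AMSW}. The latter authors also study {\em multidimensional exact classes} (m.e.c.s), in which no error is allowed.

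Exactness is a severe requirement. Finite fields do not satisfy it, because elliptic curves have too many different numbers of points. The examples in \cite{AMSW} are envelopes of smoothly approximable structures (see also \cite{Wolf}), finite modules over a fixed ring, structures of bounded degree, and finite approximations to uncountably categorical structures. Garc\'ia and Robles \cite{GR} added regular graphs of large degree and girth, and so showed that a stable ultraproduct of a m.e.c.\ need not be one-based. All of these classes have simple ultraproducts. The first open problem in \cite[Section 7]{AMSW} asks for a m.e.c.\ which does not.

A non-simple m.a.c.\ is easy to describe: take vector spaces with a non-degenerate alternating form over a growing finite field. The tree property comes from the equations $\beta(x,y)=w$, and it requires the set of values $w$ to grow. But here the values form a field, and that destroys exactness. Our main result is that a {\em random} bilinear map retains the tree property and is exact, provided that its two arguments have incommensurable dimensions.

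\begin{thrm}\label{main}
Fix a prime $p$ and a real number $\alpha>0$. Let $u_n,v_n,w_n$ be positive integers with
\[
v_n\geq n,\qquad u_n/v_n\to\alpha,\qquad w_n\to\infty,\qquad w_n/v_n\to0 .
\]
Let $U_n,V_n,W_n$ be $\F_p$-vector spaces of these dimensions, and choose a bilinear map $\beta_n\colon U_n\times V_n\to W_n$ uniformly at random. Let $M_n$ be the structure consisting of the three spaces, their duals, the three pairings and $\beta_n$.
\begin{enumerate}[(i)]
\item If $\alpha$ is irrational, then almost surely $\{M_n:n\in\N\}$ is a m.e.c., and all its non-principal ultraproducts have TP${}_2$. In particular they are not simple.
\item If $\alpha$ is rational and $u_n=\alpha v_n$ for all $n$, then almost surely $\{M_n:n\in\N\}$ is not even a weak m.a.c.
\end{enumerate}
\end{thrm}

Ultraproducts of a m.e.c.\ are ring-measurable \cite[Section 5.3]{AMSW}. So (i) also answers negatively the question in \cite[Section 7]{AMSW} whether ring-measurability implies simplicity.

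Part (i) follows from a deterministic statement, Theorem~\ref{extension}: if a m.e.c.\ contains a vector space $W$ and its dual, then we may adjoin any suitably sparse bilinear map into $W$, and the result is again a m.e.c. This can be repeated, with the following consequence.

\begin{thrm}\label{tower}
For every $k\geq1$ there is a m.e.c.\ in a finite language whose non-principal ultraproducts have both TP${}_2$ and the $k$-independence property IP${}_k$.
\end{thrm}

In a m.e.c.\ of finite groups, the soluble radical has bounded index \cite[Section 4.2]{AMSW}. It is conjectured there that there is even a subgroup of bounded index which is nilpotent of bounded class. The second part of our next theorem refutes this.

\begin{thrm}\label{groups}~
\begin{enumerate}[(i)]
\item For each odd prime $p$ there is a weak m.e.c.\ of groups of nilpotency class $2$ and exponent $p$ whose non-principal ultraproducts have TP${}_2$. It becomes a m.e.c.\ in an expanded language.
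\item There is a m.e.c.\ $\{G_n:n\in\N\}$ of finite groups, in the pure language of groups, such that every nilpotent subgroup of $G_n$ has index greater than $n$.
\end{enumerate}
\end{thrm}

None of the proofs requires a quantifier elimination theorem, because of the following general result. It complements the one-variable criterion of \cite[Section 2.4]{AMSW}.

\begin{thrm}\label{criterion}
Let $\C$ be a class of finite structures.
\begin{enumerate}[(i)]
\item If all quantifier-free formulas satisfy the definition of a m.e.c.\ (respectively weak m.e.c.) for $\C$, then so do all formulas.
\item $\C$ is a weak m.e.c.\ if and only if it is a reduct of a m.e.c.
\end{enumerate}
\end{thrm}

We describe the idea behind Theorem~\ref{main}, and its sources. Counting solutions of bilinear equations leads to linear systems which have unknowns in $V$, equations in $U^*$, and coefficients in the small space $W^*$. When $\alpha$ is irrational, no system of bounded size is square. Each system therefore splits into an underdetermined part and an overdetermined part. The first contributes a predictable factor, and the solutions of the second are algebraic over the parameters.

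This is a linear analogue of the way that Shelah and Spencer \cite{SS} use irrational exponents for sparse random graphs. Our sparsity condition is a predimension inequality, as in \cite{BS} for graphs and \cite{Baudisch} for bilinear maps. It is a form of dimension expansion, and the union bound which verifies it is of a standard kind (compare \cite{JR}). Splitting a matrix along a largest block of zeros is familiar from non-commutative rank \cite{FR} and from general representations of quivers \cite{CB}. The interpolation used for Theorem~\ref{criterion} is a classical device for association schemes and sets with few distances \cite{DGS}. Finally, metabelian groups like those in Theorem~\ref{groups}(ii) are known as examples of stable pseudofinite groups which are not nilpotent-by-finite (see \cite{MT}); the new point is their exactness.

Section 2 proves Theorem~\ref{criterion} and restates exactness in terms of types. Section 3 contains the main argument. Theorems~\ref{main} and \ref{tower} are deduced in Section 4, and Theorem~\ref{groups} in Section 5. Section 6 discusses what remains open. In particular, we do not decide the further question of \cite{AMSW} whether every m.e.c.\ has NSOP${}_1$ ultraproducts.

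\subsection{Notation and model-theoretic background}

Languages are countable and have finitely many sorts, and $\N=\{1,2,\ldots\}$. Let $\C$ be a class of finite structures. A formula $\phi(\bar x;\bar y)$ is {\em weakly exact} in $\C$ if there is $s$ such that, in each $M\in\C$, the function $\bar b\mapsto|\phi(M;\bar b)|$ takes at most $s$ values. It is {\em exact} if there are parameter-free formulas $\pi_1(\bar y),\ldots,\pi_s(\bar y)$ which partition the $\bar y$-tuples of each $M\in\C$, such that this function is constant on each $\pi_i(M)$. The constants may depend on $M$. The class is a {\em m.e.c.} if all formulas are exact, and a {\em weak m.e.c.} if all are weakly exact. These are the definitions of \cite{AMSW}, with the set of measuring functions left unspecified.

Ultraproducts are taken over non-principal ultrafilters on $\N$. An {\em internal} set or function is an ultraproduct of sets or functions. Cardinalities of internal sets, and sums of internal functions, are computed coordinatewise and lie in the corresponding ultrapower of $\mathbb{C}$. An ultraproduct expanded by countably many internal relations is $\aleph_1$-saturated. In particular, a countable internal set is finite.

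A formula $\phi(x;\bar z)$ has TP${}_2$ if some model contains tuples $\bar c_{ij}$ ($i,j\in\N$) such that the formulas $\phi(x;\bar c_{ij})$ with a given $i$ are pairwise inconsistent, while $\{\phi(x;\bar c_{i,f(i)}):i\in\N\}$ is consistent for every $f\colon\N\to\N$. A theory with such a formula is not simple. Following \cite{CPT}, a formula $\phi(x;y_1,\ldots,y_k)$ has IP${}_k$ if some model contains infinite sets $B_1,\ldots,B_k$ such that every subset of $B_1\times\cdots\times B_k$ is cut out by an instance $\phi(a;y_1,\ldots,y_k)$.

\section{Criteria for exactness}

\subsection{Quantifier-free formulas}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $L$ be the language of $\C$, and assume that all quantifier-free formulas are weakly exact. We consider families $f=(f_M)_{M\in\C}$, where $f_M$ is a rational-valued function on the $\bar y$-tuples of $M$. Call $f$ {\em admissible} if there are quantifier-free $L$-formulas $\theta_1(\bar x_1;\bar y),\ldots,\theta_t(\bar x_t;\bar y)$ such that each $f_M$ is a linear combination of the functions $\bar b\mapsto|\theta_i(M;\bar b)|$. The coefficients may depend on $M$. The $\bar x_i$ may be empty, so indicator functions of quantifier-free formulas are admissible.

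Admissible functions are closed under linear combinations with coefficients depending on $M$, under substitution of terms for variables, and under summation over a variable. They are also closed under products, since
\[
|\theta(M;\bar b)|\cdot|\theta'(M;\bar b)|=|(\theta\wedge\theta')(M;\bar b)|
\]
when the counted variables of $\theta$ and $\theta'$ are disjoint.

If $f$ is admissible, then by our assumption there is $s$ such that each $f_M$ takes at most $s$ values. Choose any sets $S_M\subseteq\mathbb{Q}$. By Lagrange interpolation, the indicator of $\{\bar b:f_M(\bar b)\in S_M\}$ is a polynomial in $f_M$ of degree less than $s$. So these indicators again form an admissible family.

It follows by induction that the indicator of every formula is admissible. Indeed, $\exists x\,\phi$ holds just where the sum over $x$ of the indicator of $\phi$ is non-zero. Summing once more, we see that $\bar b\mapsto|\phi(M;\bar b)|$ is admissible for every $\phi$. So $\phi$ is weakly exact. If the corresponding formulas $\theta_i$ are exact, then a common refinement of their partitions shows that $\phi$ is exact. This proves (i).

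For (ii), a reduct of a m.e.c.\ is clearly a weak m.e.c. Conversely, let $\C$ be a weak m.e.c. For each quantifier-free $L$-formula $\theta(\bar x;\bar y)$ and each $j$, add a predicate $P_{\theta,j}(\bar y)$, which holds of $\bar b$ when $|\theta(M;\bar b)|$ is the $j$th smallest value of this function on $M$. Atomic formulas of the new language have admissible indicators. By the same induction, $|\phi(M;\bar b)|$ is admissible for every formula $\phi$ of the new language. It is therefore constant on the parts of the finite partition defined by the relevant predicates $P_{\theta_i,j}$.
\end{proof}

\subsection{Types and cardinalities}

\begin{lemma}\label{finitepartition}
Let $B$ be an ultraproduct, $C\subseteq B$ a countable set, and $f$ an internal function on the $\bar z$-tuples of $B$. If $f(\bar c)$ depends only on $\tp(\bar c/C)$, then $f$ is constant on each part of some finite $C$-definable partition.
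\end{lemma}

\begin{proof}
Expand $B$ by the internal relation $f(\bar z)=f(\bar z')$. For a complete type $q$ over $C$ in the original language, the set $q(\bar z)\cup q(\bar z')\cup\{f(\bar z)\neq f(\bar z')\}$ is not realised. By saturation, $f$ is constant on the set defined by some formula of $q$. By compactness, finitely many of these sets cover all tuples.
\end{proof}

\begin{proposition}\label{types}
The following are equivalent for a class $\C=\{M_n:n\in\N\}$ of finite structures.
\begin{enumerate}[(i)]
\item $\C$ is a m.e.c.
\item In every ultraproduct $M$ of $\C$, and for every formula $\phi(\bar x;\bar y)$, the cardinality $|\phi(M;\bar b)|$ depends only on $\tp(\bar b)$.
\item The same holds for every quantifier-free formula $\phi$.
\end{enumerate}
\end{proposition}

In (iii), $\tp(\bar b)$ is still the full first-order type.

\begin{proof}
\L o\'s's theorem gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Assume (iii), and fix a quantifier-free $\phi$. Call a finite list of parameter-free formulas {\em good for $n$} if it partitions the $\bar y$-tuples of $M_n$ and $|\phi(M_n;\bar b)|$ is constant on each part.

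For every ultrafilter on $\N$, some list is good for all $n$ in a member of the ultrafilter. In the non-principal case this follows from Lemma~\ref{finitepartition} and \L o\'s's theorem. In the principal case it holds because tuples of the same type in a finite structure are conjugate under an automorphism. By compactness of the space of ultrafilters, there are finitely many lists such that for each $n$ one of them is good. The atoms of the Boolean algebra that they generate show that $\phi$ is exact. Now apply Theorem~\ref{criterion}(i).
\end{proof}

\section{Sparse bilinear maps}

\subsection{Definition and existence}

Fix a prime $p$ and put $\F=\F_p$. Vector spaces and tensor products are over $\F$. Given a bilinear map $\beta\colon U\times V\to W$ of finite spaces, we write $A=W^*$ and
\[
\tau(\lambda,x,y)=\langle\lambda,\beta(x,y)\rangle\qquad(\lambda\in A,\ x\in U,\ y\in V).
\]
There are linear maps $\rho\colon A\otimes V\to U^*$ and $\rho'\colon A\otimes U\to V^*$, defined by
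\[
\langle\rho(\lambda\otimes y),x\rangle=\tau(\lambda,x,y)=\langle\rho'(\lambda\otimes x),y\rangle .
\]

\begin{definition}\label{sparse}
Let $\alpha>0$. The map $\beta$ is {\em $(\alpha,k)$-sparse} if, for all subspaces $V'\leq V$ and $U'\leq U$ of dimension at most $k$,
\begin{align*}
\dim\big(\ker\rho\cap(A\otimes V')\big)&\leq\alpha^{-1}\dim V',\\
\dim\big(\ker\rho'\cap(A\otimes U')\big)&\leq\alpha\dim U'.
\end{align*}
A sequence $(\beta_n)$ is {\em $\alpha$-sparse} if, for each $k$, all but finitely many $\beta_n$ are $(\alpha,k)$-sparse.
\end{definition}

The definition is unchanged if we exchange $U$ with $V$ and $\alpha$ with $\alpha^{-1}$. We use this symmetry throughout.

\begin{lemma}\label{random}
Let $\beta_n$ be chosen as in Theorem~\ref{main}. Almost surely, the following hold.
\begin{enumerate}[(i)]
\item The sequence $(\beta_n)$ is $\alpha$-sparse.
\item For each $k$ and all large $n$, there are $y_1,\ldots,y_k\in V_n$ such that $x\mapsto(\beta_n(x,y_i))_{i\leq k}$ maps $U_n$ onto $W_n^k$.
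\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k$, and drop the subscript $n$. Suppose that the first inequality of Definition~\ref{sparse} fails for a subspace $V'$ of dimension $d$, where $1\leq d\leq k$. Then $\ker\rho$ contains $e=\lfloor d/\alpha\rfloor+1$ independent elements of $A\otimes V'$. There are at most $p^{dv}$ choices for $V'$, and at most $p^{edw}$ choices for these elements. As $\rho$ is a uniformly random linear map, it kills $e$ given independent elements with probability $p^{-eu}$. So the probability of failure in dimension $d$ is at most
\[
p^{dv+edw-eu}=p^{(d-\alpha e+o(1))v},
\]
and $d-\alpha e<0$. The second inequality is symmetric.

For fixed independent $y_1,\ldots,y_k$, the map in (ii) is a uniformly random linear map. It fails to be surjective with probability at most $p^{kw-u}$. All these bounds are summable over $n$, since $v_n\geq n$, and the Borel--Cantelli lemma completes the proof.
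\end{proof}

Now let $\{B_n:n\in\N\}$ be a class of finite $L_0$-structures which have, among their sorts, a vector space $W$ and its dual $A$. We assume that $L_0$ contains the group operations on these two sorts, and predicates for the relations $\langle\lambda,w\rangle=c$, where $c\in\F$. There may be any amount of further structure.

Given a bilinear map $\beta_n\colon U_n\times V_n\to W_n$ into the sort $W$ of $B_n$, let $B_n[\beta_n]$ be the following structure. We add to $B_n$ four sorts $U,V,U^*,V^*$, each with its group operations. We also add predicates for the values of the two new pairings and for the values of $\tau$. The maps $\beta$, $(\lambda,y)\mapsto\rho(\lambda\otimes y)$ and $(\lambda,x)\mapsto\rho'(\lambda\otimes x)$ are then definable without parameters.

\begin{theorem}\label{extension}
Suppose that $\{B_n:n\in\N\}$ is a m.e.c., and that $(\beta_n)$ is $\alpha$-sparse for some irrational $\alpha>0$. Then $\{B_n[\beta_n]:n\in\N\}$ is a m.e.c.
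\end{theorem}

The rest of this section proves the theorem. We assume its hypotheses and fix an ultraproduct $M$ of the $B_n[\beta_n]$, with $L_0$-part $B$. From now on $U,V,W,A,U^*,V^*$ denote the sorts of $M$. Dimensions and tensor products are taken in the ordinary algebraic sense. By \L o\'s's theorem, the inequalities of Definition~\ref{sparse} hold for all finite subspaces of $V$ and of $U$.

We also fix a countable elementary substructure $M_0\preceq M$. Its parts are written $B_0$, $U_0$, $V_0$, $W_0$, $A_0$, $U_0^*$ and $V_0^*$.

\subsection{Linear relations over an elementary substructure}

\begin{lemma}\label{closed}~
\begin{enumerate}[(i)]
\item If $r\in A\otimes V_0$ and $\rho(r)\in U_0^*$, then $r\in A_0\otimes V_0$.
\item Let $y_1,\ldots,y_d\in V$ be independent over $V_0$. Suppose that
\[
r_1,\ldots,r_e\in A\otimes\big(V_0+\langle y_1,\ldots,y_d\rangle\big)
\]
are independent over $A\otimes V_0$, and that each $\rho(r_i)$ lies in $U_0^*$. Then $\alpha e\leq d$.
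\end{enumerate}
The symmetric statements hold for $\rho'$, with $\alpha^{-1}$ in place of $\alpha$.
\end{lemma}

\begin{proof}
For finite subspaces $V'\leq V$ and $N\leq U^*$, put
\[
R_N(V')=\{r\in A\otimes V':\rho(r)\in N\}.
\]
By sparsity,
\begin{equation}\label{bound}
\dim R_N(V')\leq\alpha^{-1}\dim V'+\dim N .
\end{equation}
Once a basis of $V'$ is chosen, elements of $A\otimes V'$ are tuples from $A$. As $\F$ is finite, linear independence is a first-order condition.

(i) Choose finite subspaces $V'\leq V_0$ and $N\leq U_0^*$ with $r\in R_N(V')$. This set is definable over $M_0$, and it is finite by \eqref{bound}. So the coordinates of $r$ lie in $A_0$.

(ii) Choose finite subspaces $V_1\leq V_0$ and $N\leq U_0^*$ such that all the $r_i$ lie in $R_N(V_1+\langle\bar y\rangle)$. Let $V_2$ be any finite subspace with $V_1\leq V_2\leq V_0$. The following is a first-order statement over $M_0$, and it is true in $M$:
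\begin{quote}
there is a $d$-tuple $\bar y$, independent over $V_2$, such that $R_N(V_1+\langle\bar y\rangle)$ contains $e$ elements independent over $A\otimes V_1$.
\end{quote}
So such a tuple exists in $V_0$. Apply this $t$ times, each time enlarging $V_2$ to include the tuples already chosen. Together with $V_1$, the $t$ tuples span a subspace $V'$ of dimension $\dim V_1+td$. The corresponding $te$ elements of $R_N(V')$ are independent, because modulo $A\otimes V_1$ the $t$ groups lie in distinct direct summands. By \eqref{bound},
\[
te\leq\alpha^{-1}(\dim V_1+td)+\dim N .
\]
Now let $t\to\infty$.
\end{proof}

\subsection{Character sums}\label{sums}

Let $\sigma\colon M_0\to M$ be an elementary embedding. Let $\hat A$ be a subspace with $A_0\leq\hat A\leq A$. Suppose that $\sigma|_{A_0}$ has been extended to an injective linear map $\hat A\to A$, also called $\sigma$, such that $\langle\sigma\lambda,\sigma w\rangle=\langle\lambda,w\rangle$ for all $\lambda\in\hat A$ and $w\in W_0$. Since $\beta(U_0,V_0)\subseteq W_0$, we then have
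\begin{equation}\label{tau}
\tau(\sigma\lambda,\sigma x,\sigma y)=\tau(\lambda,x,y)\qquad(\lambda\in\hat A,\ x\in U_0,\ y\in V_0).
\end{equation}

Fix finitely many variables of the sorts $U,V,U^*,V^*$. A {\em phase} is a formal $\F$-linear combination of the constant $1$ and expressions
\[
\tau(\lambda,s,t),\qquad\langle s^*,s\rangle,\qquad\langle t^*,t\rangle .
\]
Here $\lambda\in\hat A$, and each of $s,t,s^*,t^*$ is a variable or an element of $M_0$, of sort $U,V,U^*,V^*$ respectively. A {\em linear system} is a finite set of $\F$-linear equations in the variables, with constant terms in $M_0$.

Put $\e(c)=\exp(2\pi ic/p)$ for $c\in\F$. For a phase $\Phi$ and a linear system $\Sigma$, let $S(\Phi,\Sigma)$ be the sum of $\e(\Phi)$ over all solutions of $\Sigma$ in $M$. We obtain $\Phi^\sigma$ and $\Sigma^\sigma$ by applying $\sigma$ to all the parameters, including those from $\hat A$.

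\begin{proposition}\label{key}
$S(\Phi,\Sigma)=S(\Phi^\sigma,\Sigma^\sigma)$.
\end{proposition}

\begin{proof}
{\em Step 1: removing $\Sigma$ and the dual variables.} Gaussian elimination over $\F$ either shows that $\Sigma$ is inconsistent, or parametrises its solutions bijectively by a subset of the variables. The other variables become linear combinations of these and of elements of $M_0$. Substituting in $\Phi$ and expanding gives another phase. The same computation applies to $\Sigma^\sigma$ and $\Phi^\sigma$. So we may assume that $\Sigma$ is empty.

A variable $s^*$ of sort $U^*$ contributes to $\Phi$ a term $\langle s^*,\ell\rangle$, where $\ell$ is a linear combination of $U$-variables and elements of $U_0$. Summing over $s^*$ gives a factor $|U|$ and imposes the equation $\ell=0$. Variables of sort $V^*$ are treated in the same way, and we then eliminate the new equations. All these operations commute with $\sigma$.

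We may therefore assume that the variables are $x_1,\ldots,x_a$ of sort $U$ and $y_1,\ldots,y_b$ of sort $V$, that there are no equations, and that
\[
\Phi=\sum_{i,j}\tau(\lambda_{ij},x_i,y_j)+\sum_i\langle\rho(f_i)+\xi_i,x_i\rangle+\sum_j\langle\rho'(g_j)+\eta_j,y_j\rangle+c .
\]
Here $\lambda_{ij}\in\hat A$, $f_i\in\hat A\otimes V_0$, $g_j\in\hat A\otimes U_0$, $\xi_i\in U_0^*$, $\eta_j\in V_0^*$ and $c\in\F$. The phase $\Phi^\sigma$ has the corresponding form, and by \eqref{tau} it has the same constant $c$.

\medskip

{\em Step 2: a block of zeros.} Call a pair $(a',b')$ {\em attainable} if, after invertible $\F$-linear substitutions in the $x_i$ and in the $y_j$, we have $\lambda_{ij}=0$ whenever $i\leq a'$ and $j\leq b'$. We allow $a'$ or $b'$ to be $0$. As $\sigma$ is linear and injective on $\hat A$, the same pairs are attainable for $\Phi^\sigma$. Choose an attainable pair for which $\alpha a'+b'$ is maximal, and make the corresponding substitutions in both phases.

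No term of $\Phi$ now involves two of the variables $x_1,\ldots,x_{a'},y_1,\ldots,y_{b'}$. Summing over these variables gives
\begin{equation}\label{summed}
S(\Phi,\varnothing)=|U|^{a'}|V|^{b'}\sum_{\bar x\in X,\ \bar y\in Y}\e\big(\Phi(\bar0,\bar x;\bar0,\bar y)\big).
\end{equation}
Here $Y$ is the set of tuples $\bar y=(y_j)_{j>b'}$ such that
\begin{equation}\label{system}
\rho(r_i)=-\xi_i\ \text{ for all }i\leq a',\qquad\text{where }r_i=f_i+\sum_{j>b'}\lambda_{ij}\otimes y_j .
\end{equation}
The set $X$ of tuples $(x_i)_{i>a'}$ is defined symmetrically.

\medskip

{\em Step 3: all tuples in $X$ and $Y$ lie in $M_0$.} Let $\bar y\in Y$, and suppose that its span modulo $V_0$ has dimension $d>0$. After a substitution in the $y_j$ with $j>b'$, which leaves the block of zeros intact, we may assume that $y_{b'+1},\ldots,y_{b'+d}$ are independent over $V_0$ and that the later entries lie in $V_0$.

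Let $e$ be the dimension of the span of the rows
\[
(\lambda_{i,b'+1},\ldots,\lambda_{i,b'+d})\in A^d\qquad(i\leq a').
\]
This is also the dimension of the span of the $r_i$ modulo $A\otimes V_0$. By \eqref{system} and Lemma~\ref{closed}(ii) we have $\alpha e\leq d$. Since $\alpha$ is irrational and $d>0$, it follows that $\alpha e<d$.

A substitution in $x_1,\ldots,x_{a'}$ makes $a'-e$ of the above rows zero. So $(a'-e,b'+d)$ is attainable. But
\[
\alpha(a'-e)+(b'+d)>\alpha a'+b',
\]
which contradicts maximality. The argument for $X$ is symmetric. In particular $X$ and $Y$ are countable and internal, and hence finite.

\medskip

{\em Step 4: comparison.} Let $X^\sigma$ and $Y^\sigma$ be the sets which arise from $\Phi^\sigma$. If $\bar y\in Y$, then by Step 3 each $r_i$ lies in $\hat A\otimes V_0$. By Lemma~\ref{closed}(i), it lies in $A_0\otimes V_0$. As $\sigma$ is elementary on $M_0$, we get $\rho(\sigma r_i)=-\sigma\xi_i$. This says that $\sigma\bar y\in Y^\sigma$.

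The same reasoning applies to $\Phi^\sigma$, the elementary substructure $\sigma(M_0)$ and the map $\sigma^{-1}$. So $\sigma$ maps $Y$ bijectively onto $Y^\sigma$, and similarly $X$ onto $X^\sigma$. By \eqref{tau} and elementarity,
\[
\Phi^\sigma(\bar0,\sigma\bar x;\bar0,\sigma\bar y)=\Phi(\bar0,\bar x;\bar0,\bar y)\qquad(\bar x\in X,\ \bar y\in Y).
\]
Hence the finite sums in \eqref{summed} for $\Phi$ and for $\Phi^\sigma$ agree term by term.
\end{proof}

\subsection{Proof of Theorem~\ref{extension}}

We verify condition (iii) of Proposition~\ref{types}. Let $\phi(\bar z,\bar t;\bar y)$ be quantifier-free, where the variables $\bar z$ belong to the sorts of $L_0$ and the variables $\bar t$ to the four new sorts. Let $\bar b$ and $\bar b'$ have the same type in $M$. Choose $M_0$ to contain $\bar b$. By saturation there is an elementary embedding $\sigma\colon M_0\to M$ with $\sigma\bar b=\bar b'$. For a tuple $\bar c$ from $B$, put
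\[
F(\bar c)=|\phi(\bar c,M;\bar b)|,\qquad F'(\bar c)=|\phi(\bar c,M;\bar b')| .
\]

\medskip

{\em Claim.} If $\tp_{L_0}(\bar c'/\sigma B_0)$ is the image of $\tp_{L_0}(\bar c/B_0)$ under $\sigma$, then $F(\bar c)=F'(\bar c')$.

\medskip

{\em Proof of Claim.} The map $\sigma|_{B_0}$ extends to an embedding of the $L_0$-structure generated by $B_0$ and $\bar c$, which sends $\bar c$ to $\bar c'$. Let $\hat A$ be the $A$-sort of this structure. We are then in the setting of Section~\ref{sums}.

The atomic $L_0$-subformulas of $\phi$ have the same truth values at $(\bar c,\bar b)$ as at $(\bar c',\bar b')$. After $\bar c$ and $\bar b$ are substituted, every other atomic subformula is either a linear equation in one of the new sorts, or has the form $\Phi=0$ for a phase $\Phi$. The indicator of a Boolean combination is a polynomial in the indicators of its atoms, and the indicator of $\Phi=0$ is $p^{-1}\sum_{m\in\F}\e(m\Phi)$. So $F(\bar c)$ is a rational linear combination of sums $S(\Phi,\Sigma)$, and $F'(\bar c')$ is the same combination of the sums $S(\Phi^\sigma,\Sigma^\sigma)$. The claim follows from Proposition~\ref{key}.

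\medskip

The claim applies in particular to the inclusion of $M_0$ in $M$. It shows that $F(\bar c)$ depends only on $\tp_{L_0}(\bar c/B_0)$. By Lemma~\ref{finitepartition}, there is a finite partition, given by $L_0$-formulas $\theta_i(\bar z;\bar d)$ with $\bar d$ in $B_0$, such that $F$ has a constant value $m_i$ on the $i$th part.

The formulas $\theta_i(\bar z;\sigma\bar d)$ also give a partition. If $\bar c'$ satisfies $\theta_i(\bar z;\sigma\bar d)$, then by saturation some $\bar c$ is related to $\bar c'$ as in the claim. This $\bar c$ satisfies $\theta_i(\bar z;\bar d)$, so $F'(\bar c')=m_i$.

Finally, $\bar d$ and $\sigma\bar d$ have the same type in $B$, which is an ultraproduct of a m.e.c. By Proposition~\ref{types}(ii),
\[
|\phi(M;\bar b)|=\sum_i m_i\,|\theta_i(B;\bar d)|=\sum_i m_i\,|\theta_i(B;\sigma\bar d)|=|\phi(M;\bar b')| .
\]
This completes the proof. \qed

\section{Non-simple exact classes}

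\subsection{Irrational ratios}\label{irrational}

We first note that any sequence of dual pairs $(W_n,W_n^*)$ of finite $\F$-spaces is a m.e.c. This is well known, and it is also a degenerate case of Theorem~\ref{extension}. Start from the structure in which $W$ and $A$ are both zero, take the new sorts to be $U=W_n$ and $V=0$, and then discard the one-element sorts.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Assume that the conclusions of Lemma~\ref{random} hold. Up to interdefinability, $M_n$ is $B_n[\beta_n]$ for $B_n=(W_n,W_n^*)$. So the class is a m.e.c.\ by Theorem~\ref{extension}.

Let $M$ be an ultraproduct. Since $w_n\to\infty$, there are distinct elements $c_1,c_2,\ldots$ in $W$. Given $k$, Lemma~\ref{random}(ii) provides $y_1,\ldots,y_k\in V$ such that $x\mapsto(\beta(x,y_i))_{i\leq k}$ maps $U$ onto $W^k$. Consider the array of formulas
\[
\beta(x,y_i)=c_j\qquad(i\leq k,\ j\in\N).
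\]
Two formulas in the same row are inconsistent, and any choice of one formula from each row is consistent. By compactness, $\beta(x,y)=z$ has TP${}_2$.
\end{proof}

\subsection{Rational ratios}

We use the following test from \cite[Section 2.1]{AMSW}. Suppose that there are a formula and a real number $r>1$ such that members of $\C$ contain arbitrarily long sequences of instances of the formula, each more than $r$ times as large as the one before. Then $\C$ is not a weak m.a.c.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Write $\alpha=a/b$. A $b\times a$ matrix $\Lambda=(\lambda_{ij})$ over $W_n^*$ gives a linear map
\[
V_n^a\to(U_n^*)^b,\qquad\bar y\mapsto\Big(\sum_j\rho(\lambda_{ij}\otimes y_j)\Big)_{i\leq b},
\]
between spaces of the same dimension. The kernels of these maps form a definable family.

From a fixed basis of $W_n^*$, form $\lfloor w_n/ab\rfloor$ such matrices, using no basis element twice. The resulting maps are independent and uniformly distributed. For each $j$, the probability that a uniformly random square matrix over $\F$ has nullity $j$ tends to a positive limit as its size grows. So for each $J$, the probability that kernels of all the sizes $1,p,\ldots,p^J$ occur in $M_n$ tends to $1$. Almost surely, for every $J$ this happens for infinitely many $n$, and the test applies.
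\end{proof}

\subsection{Iterating the construction}

\begin{proof}[Proof of Theorem~\ref{tower}]
Fix an irrational $\alpha>0$. Let $U_n^0$ have dimension $n$, and let $B_n^0$ be the corresponding dual pair. For $j=1,\ldots,k$, take spaces with
\[
\dim V_n^j=n^{j+1},\qquad\dim U_n^j=\lceil\alpha n^{j+1}\rceil ,
\]
and choose maps $\beta_n^j\colon U_n^j\times V_n^j\to U_n^{j-1}$ which satisfy the conclusions of Lemma~\ref{random}. The structure $B_n^{j-1}$ contains $U_n^{j-1}$ and its dual, so we may put $B_n^j=B_n^{j-1}[\beta_n^j]$. By Theorem~\ref{extension} and induction, $\{B_n^k:n\in\N\}$ is a m.e.c. Its ultraproducts have TP${}_2$, as in Section~\ref{irrational}.

Work in an ultraproduct, and define maps $\gamma_j$ with values in $U^0$ by
\[
\gamma_0(x)=x,\qquad\gamma_j(x;y_j,\ldots,y_1)=\gamma_{j-1}\big(\beta^j(x,y_j);y_{j-1},\ldots,y_1\big).
\]
Given $m$, choose for each $j$ elements $y_j^1,\ldots,y_j^m\in V^j$ as in Lemma~\ref{random}(ii). We claim that for every $h\colon\{1,\ldots,m\}^j\to U^0$ there is $x\in U^j$ such that
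\[
\gamma_j(x;y_j^{i_j},\ldots,y_1^{i_1})=h(i_j,\ldots,i_1)\qquad\text{for all }i_1,\ldots,i_j .
\]
This is trivial for $j=0$. For the inductive step, choose $x_i\in U^{j-1}$ corresponding to the function $h(i,\cdot)$, for each $i\leq m$. Then choose $x$ with $\beta^j(x,y_j^i)=x_i$ for all $i$. By the claim and compactness, the formula $\gamma_k(x;y_k,\ldots,y_1)=0$ has IP${}_k$.
\end{proof}

\section{Exact classes of groups}

\subsection{Groups of class two}

\begin{proof}[Proof of Theorem~\ref{groups}(i)]
Let $p$ be odd, and take a class as in Theorem~\ref{main}(i). Give $U_n\times V_n\times W_n$ the multiplication
\[
(x,y,w)(x',y',w')=\big(x+x',\,y+y',\,w+w'+\beta_n(x,y')\big).
\]
For large $n$ this is a group of class $2$ and exponent $p$. It is uniformly definable in $M_n$, so these groups form a weak m.e.c. By Theorem~\ref{criterion}(ii), they have an expansion which is a m.e.c. The commutator of $(x,0,0)$ and $(0,y,0)$ is $(0,0,\beta_n(x,y))$. So the array in Section~\ref{irrational} shows that the formula $[g,h]=z$ has TP${}_2$.
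\end{proof}

\subsection{Frobenius groups}

For Theorem~\ref{groups}(ii) we let a cyclic group act on a very much larger prime field. We need the following uniform bound.

\begin{fact}[Evertse \cite{Evertse}]\label{roots}
Let $a_1,\ldots,a_r$ be non-zero complex numbers. The equation $a_1\zeta_1+\cdots+a_r\zeta_r=1$ has at most $(r+1)^{3(r+1)^2}$ solutions in roots of unity for which no non-empty subsum of the left side vanishes.
\end{fact}

Let $\ell_n$ be the $n$th prime. Restricted to $r\leq n$ and to $\ell_n$th roots of unity, Fact~\ref{roots} is a first-order statement about the field $\mathbb{C}$. It therefore holds in algebraically closed fields of all sufficiently large characteristics, and hence in their subfields. By Dirichlet's theorem, we can choose a prime $p_n\equiv1\pmod{\ell_n}$ such that it holds in $K_n=\F_{p_n}$.

Let $H_n\leq K_n^\times$ be the subgroup of order $\ell_n$, and put $G_n=K_n\rtimes H_n$. This group has order $p_n\ell_n$ and trivial centre. So each of its nilpotent subgroups has index at least $\ell_n>n$. It remains to show that $\{G_n:n\in\N\}$ is a m.e.c.

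Let $K$, $H$ and $G=K\rtimes H$ be the ultraproducts with respect to one ultrafilter. For every $r$, the bound of Fact~\ref{roots} holds for equations with coefficients in $K$ and solutions in $H$.

\begin{lemma}\label{zerosets}
The zero set in $H^m$ of a Laurent polynomial over $K$ is definable, with parameters, in the pure group $H$.
\end{lemma}

\begin{proof}
Write the polynomial as $\sum_{i\in I}a_i\mu_i(\bar t)$, with $a_i\neq0$ and monomials $\mu_i$. It vanishes at $\bar t$ if and only if $I$ can be partitioned into blocks, each of which gives a minimal non-empty vanishing subsum. Such a block $J$ has at least two elements. Fix $j\in J$ and divide by $-a_j\mu_j(\bar t)$. By the bound above, $J$ gives a minimal vanishing subsum if and only if the tuple $(\mu_i(\bar t)/\mu_j(\bar t))_{i\in J}$ belongs to a certain finite set. This condition is definable in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}(ii)]
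We verify Proposition~\ref{types}(iii). By inclusion--exclusion, we may assume that $\phi(x_1,\ldots,x_m;\bar y)$ is a conjunction of group equations. Let $\bar b$ and $\bar b'$ have the same type in $G$.

Pick $h\in H\setminus\{1\}$. By saturation there is $h'$ with $\tp(\bar b,h)=\tp(\bar b',h')$. The subgroup $K$ is the set of commutators, so $h'\notin K$, and therefore $h'$ is conjugate to an element of $H$. Inner automorphisms preserve types and cardinalities. So after conjugating $(\bar b',h')$, we may assume that $h'\in H$. Then $H=C_G(h)=C_G(h')$.

Write $x_i=z_it_i$ with $z_i\in K$ and $t_i\in H$. Each equation of $\phi(\bar x;\bar b)$ splits into a monomial equation in $\bar t$ and a $K$-linear equation in $\bar z$. The coefficients and the constant term of the latter are Laurent polynomials in $\bar t$. So for fixed $\bar t$, the set of solutions $\bar z$ is empty or an affine subspace of $K^m$. Let $Z_d(\bar b)$ be the set of $\bar t\in H^m$ for which it is an affine subspace of dimension $d$. Then
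\begin{equation}\label{fibres}
|\phi(G;\bar b)|=\sum_{d=0}^m|K|^d\,|Z_d(\bar b)| .
\end{equation}

Ranks are determined by the vanishing of minors. So by Lemma~\ref{zerosets}, $Z_d(\bar b)=\theta_d(H;\bar c)$ for a formula $\theta_d$ of the group $H$ and a tuple $\bar c$ from $H$.

On the other hand, an affine subspace of $K^m$ has dimension $d$ if and only if it projects bijectively onto some $d$ of the coordinates. Hence $Z_d(\bar b)$ is definable in $G$ over $(\bar b,h)$, and the same formula defines $Z_d(\bar b')$ over $(\bar b',h')$.

Choose $\bar c'$ with $\tp(\bar b,h,\bar c)=\tp(\bar b',h',\bar c')$. Then $\bar c'$ lies in $H$, it has the same type as $\bar c$ in the group $H$, and $Z_d(\bar b')=\theta_d(H;\bar c')$. The finite abelian groups form a m.e.c.\ \cite[Section 4.2]{AMSW}, so $|Z_d(\bar b)|=|Z_d(\bar b')|$. By \eqref{fibres}, $|\phi(G;\bar b)|=|\phi(G;\bar b')|$.
\end{proof}

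\section{Further observations}

An ultraproduct of a m.e.c.\ never has the strict order property \cite[Section 5]{AMSW}, and we have seen that it can have TP${}_2$. Between these two facts lies the following question from \cite{AMSW}. We expect a positive answer for the classes constructed here, but we have not proved this.

\begin{question}
Does every ultraproduct of a m.e.c.\ have NSOP${}_1$ theory?
\end{question}

It is conjectured in \cite{AMSW} that no unstable homogeneous structure in a finite relational language is elementarily equivalent to a structure interpretable in an ultraproduct of a m.e.c. It is asked separately whether some weak m.e.c.\ has an ultraproduct elementarily equivalent to the random graph. A class interpretable in a m.e.c.\ is a weak m.e.c.\ \cite[Section 2.5]{AMSW}, and Theorem~\ref{criterion}(ii) gives a converse. So the question is exactly the case of the random graph in the conjecture. Our examples do not settle it. In particular, Theorem~\ref{tower} uses a longer tower of maps as $k$ grows, and our bounds on the number of cardinalities depend on the length of the tower.

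Finally, Theorem~\ref{groups}(ii) leaves room for a weaker form of the conjecture on groups.

\begin{question}
In a m.e.c.\ of finite groups, is the derived length of the soluble radical bounded?
\end{question}

\end{document}
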